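\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Hloc}{\mathcal H_{\mathrm{loc}}}
\newcommand{\Dif}{\mathcal S_{\mathrm{Dif}}}
\newcommand{\Disc}{\mathcal S_{\mathrm{Disc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Exclusion with a Lipschitz slow barrier]{Hydrodynamics of a $d$-dimensional long jumps symmetric exclusion with a Lipschitz slow barrier and arbitrary initial data}
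\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the hydrodynamic limit of symmetric exclusion on $\Z^d$, $d\ge1$, when jumps across a locally Lipschitz hypersurface are slowed down. The jump law may be any symmetric irreducible law in the Gaussian domain of attraction, with finite or infinite variance. No entropy bound is imposed on the initial distribution. The limit is the heat equation with Neumann, Robin or no boundary conditions, and the Robin coefficient is the limiting conductance of the barrier per unit area. For the model of Cardoso, Gon\c calves and Jim\'enez-Oviedo \cite{CGJ}, this removes the entropy hypothesis for all parameters and settles the critical case $\beta=1$, $\gamma>2$ in every dimension. It also yields a new Robin regime for $\gamma=2$, at slowing factor $\alpha\log(n)/n$.
\end{abstract}
\maketitle

\section{Introduction}

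A gas diffusing through a semipermeable wall obeys a simple macroscopic law: the flux through the wall is proportional to the jump of the density across it. Statistical mechanics asks how this law, and the constant in it, arise from the motion of the molecules. Interacting particle systems \cite{spitzer} allow a rigorous answer, in the form of a \textit{hydrodynamic limit} \cite{KL}. The system considered here is the symmetric exclusion process, and the wall is a family of \textit{slow bonds}.

For nearest-neighbor jumps in dimension one, a bond of rate $\alpha n^{-\beta}$ is invisible in the limit if $\beta<1$. It produces Robin conditions if $\beta=1$ and Neumann conditions if $\beta>1$; see \cite{FGN1,FGN2}, and \cite{EFS} for the underlying random walk. Smooth membranes in the $d$-dimensional torus, again with nearest-neighbor jumps, were studied in \cite{FNV,FT}. Long jumps on $\Z$ were treated in \cite{CGJ1} for finite variance, and in \cite{CGJ2} in the superdiffusive regime.

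Our starting point is the work of Cardoso, Gon\c calves and Jim\'enez-Oviedo \cite{CGJ}. There, particles jump along the coordinate axes of $\Z^d$ according to
\begin{equation}\label{axis}
p(\pm ke_j)=\frac{c_\gamma}{d}\,k^{-\gamma-1},\qquad k\ge1,\quad 1\le j\le d,\quad \gamma\ge2,
\end{equation}
and the rates across a coordinate hyperplane are multiplied by $\alpha n^{-\beta}$. They obtain Neumann conditions when $\beta>1$, or when $\beta=1$ and $\gamma=2$. For $\beta<1$ they obtain the heat equation. Unless the barrier is absent, this last result assumes that the initial distribution has relative entropy $O(n^d)$ with respect to a product measure of constant density near infinity. In infinite volume this is a real restriction: it excludes all deterministic initial configurations, as well as step profiles and nonconstant periodic profiles. The critical case $\beta=1$, $\gamma>2$ is not treated in \cite{CGJ}. For $d=1$ it is covered by \cite{CGJ1} under a stronger entropy bound, and \cite{CGJ} points out the difficulty of relaxing that bound. We know of no result on it for $d\ge2$.

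In this article we prove the hydrodynamic limit for this model, for all $(\alpha,\beta,\gamma,d)$ and for every sequence of initial distributions associated to a profile (Corollary \ref{coraxis}). This is a particular case of Theorem \ref{main}, which is more general in three ways.
\begin{itemize}
\item The jump law is arbitrary within the Gaussian domain of attraction. Diagonal jumps, anisotropy and infinite variance are allowed.
\item The barrier is any locally Lipschitz boundary, bounded or not.
\item The rates may vary from one slow bond to another.
\end{itemize}
Theorem \ref{homog} computes the Robin coefficient when all the slow bonds have the same slowing factor. Theorem \ref{sharp} gives necessary and sufficient conditions for the limit to exist. It also shows that the natural formula for the coefficient, which for nearest-neighbor jumps is that of \cite{FT}, can fail for a $C^\infty$ curve in the plane.

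We do not use the entropy method. The mean density solves a closed linear equation, and the empirical measure concentrates around it. This reduction is well known: it goes back to Nagy \cite{nagy} and was stated in general by Faggionato \cite{fag}. The new work is the passage to the limit in the linear equation, for which the density next to the barrier must be replaced by a macroscopic average. When the variance is infinite, nearest-neighbor paths give a bound that loses a diverging factor. We use jumps of all sizes instead, through a local pseudo-Poincar\'e inequality (Proposition \ref{poinc}), and we chain it over a geometric sequence of scales, as in the classical trace theorem. Global inequalities of this type, involving truncated second moments, are due to Saloff-Coste and Zheng \cite{SZ} for laws supported on powers of generators. All our energy estimates are local, and they suffice for uniqueness.

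Two situations are not covered. One is the superdiffusive regime $\gamma<2$. The other is that of sieve-like barriers, in which a vanishing fraction of the slow bonds is much faster than the critical rate.

The article is organized as follows. Section \ref{secres} contains the model and the results, and Section \ref{secheur} explains how the equations arise. Section \ref{sectight} proves compactness and reduces the main theorem to a statement on mean densities. Section \ref{secchar} identifies their limit points, using the replacement lemma of Section \ref{secrepl} and the energy estimates of Section \ref{secener}. Appendices \ref{appuniq}, \ref{appdisc} and \ref{appdir} deal with uniqueness, discrete operators and the pseudo-Poincar\'e inequality. In Appendix \ref{appgeo} we study the lattice near the barrier and prove Theorems \ref{homog} and \ref{sharp}.

\section{Statement of results}\label{secres}

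\subsection{The model}
Fix $d\ge1$ and $T>0$. We write $|\cdot|$ for the Euclidean norm and $B(u,r)$ for a closed ball.

Let $p$ be a symmetric probability on $\Z^d$, with $p(0)=0$, whose support generates $\Z^d$. We assume that there are a nondecreasing slowly varying function $\ell:(0,\infty)\to[1,\infty)$ and a positive definite matrix $A$ such that
\begin{equation}\label{doa}
\lim_{r\to\infty}\frac1{\ell(r)}\sum_{|z|\le r}p(z)\,zz^{\top}=2A .
\end{equation}
This is the usual condition for $p$ to be attracted to a Gaussian law under a scalar normalization. If $p$ has finite variance, it holds with $\ell\equiv1$. The time scale is $\Theta(n):=n^2/\ell(n)$.

Let $\Lambda_+\subset\R^d$ be closed, with nonempty boundary $\Gamma$, and let $\Lambda_-:=\R^d\setminus\Lambda_+$. We assume that near each point of $\Gamma$, in suitable orthonormal coordinates, $\Lambda_+$ is the epigraph of a Lipschitz function (a half-line if $d=1$). Let $\sigma$ be the $(d-1)$-dimensional Hausdorff measure on $\Gamma$. Let $\nu$ be the unit normal pointing into $\Lambda_+$, which exists $\sigma$-a.e. The \textit{slow bonds} are the pairs in
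\[
\cS_n:=\{(x,y)\in\Z^d\times\Z^d:\ x\in n\Lambda_+,\ y\in n\Lambda_-\}.
\]
Fix $r_*\ge1$. Let $r^n_{x,y}=r^n_{y,x}$ be any number in $[0,r_*]$ if $(x,y)\in\cS_n$, and let $r^n_{x,y}=1$ if $x$ and $y$ are on the same side of $n\Gamma$. The accelerated exclusion process $(\eta^n_t)$ on $\{0,1\}^{\Z^d}$ has generator
\[
\mathcal L_nF(\eta)=\frac12\sum_{x,y}c^n_{x,y}\,[F(\eta^{x,y})-F(\eta)],\qquad c^n_{x,y}:=\Theta(n)\,p(y-x)\,r^n_{x,y},
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. It is well defined because $\sup_x\sum_yc^n_{x,y}<\infty$; see \cite{lig}.

\subsection{Notation}
The letters $x,y,z$ denote lattice sites in all sums. We write $K^h$ for the closed $h$-neighborhood of a set $K$. Constants $C$ do not depend on $n$ and may change from line to line. A function $G$ on $\R^d$ is also regarded as the function $x\mapsto G(x/n)$ on $\Z^d$. We set
\[
\nabla_{x,y}f:=f(y)-f(x),\qquad \langle f,h\rangle_n:=\frac1{n^d}\sum_xf(x)h(x),\qquad
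\cE_n(f,h):=\frac1{2n^d}\sum_{x,y}c^n_{x,y}\nabla_{x,y}f\,\nabla_{x,y}h .
\]
We fix a finite symmetric set $\mathcal F\subset\supp p$ that generates $\Z^d$.

The empirical measure is $\pi^n_t:=n^{-d}\sum_x\eta^n_t(x)\delta_{x/n}$. A sequence $(\mu_n)$ of initial distributions is \textit{associated} to a measurable $g:\R^d\to[0,1]$ if $\langle\pi^n_0,G\rangle\to\int gG\,du$ in probability for every $G\in C_c(\R^d)$. The law of the process is denoted by $\mathbb P_{\mu_n}$.

\subsubsection{The conductance of the barrier}
Let $K$ be compact. Since $\Gamma$ is locally a Lipschitz graph, $\sigma(B(v,s))\ge s^{d-1}/C_K$ for $v\in\Gamma\cap K$ and $s\le1$, and
\begin{equation}\label{layer}
\#\{x\in\Z^d\cap B(nu,s):\dist(x,n\Gamma)\le R\}\le C_KRs^{d-1},\qquad u\in K,\ R\ge1,\ 1\le s\le n .
\end{equation}
Both ends of a slow bond $(x,y)$ are within $|y-x|$ of $n\Gamma$. Hence, for $R\ge0$,
\begin{equation}\label{slowtail}
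n^{1-d}\sum_{\substack{(x,y)\in\cS_n,\ |y-x|>R\\ x\in nK\text{ or }y\in nK}}p(y-x)\le C_K\sum_{|z|>R}|z|p(z),
\end{equation}
and the last series converges by Lemma \ref{tails}. For nonnegative weights $\omega=(\omega_{x,y})$ on $\cS_n$, define the measure
\[
M_n[\omega]:=n^{1-d}\sum_{(x,y)\in\cS_n}p(y-x)\,\omega_{x,y}\,\delta_{x/n}.
\]
If the weights $\omega^n$ are uniformly bounded, \eqref{slowtail} shows that $(M_n[\omega^n])$ is vaguely relatively compact and that its limit points are carried by $\Gamma$. By \eqref{layer}, they give mass at most $C_Ks^{d-1}$ to balls of radius $s\le1/2$ centered in $K$. So every limit point has the form $m\sigma$ with $0\le m\in L^\infty_{\rm loc}(\sigma)$. The relevant weights are
\[
w^n_{x,y}:=\frac{\Theta(n)}{n}\,r^n_{x,y}.
\]

\subsubsection{Sobolev spaces and test functions}
Let $\Hloc$ be the space of functions that belong to $H^1(U\setminus\Gamma)$ for every bounded open $U$. A function $f\in\Hloc$ has traces $f^\pm\in L^2_{\rm loc}(\sigma)$ from the two sides, and we put $[f]:=f^+-f^-$. The test functions are
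\[
\Dif:=C_c^\infty(\R^d),\qquad \Disc:=\{G^+\mathbf 1_{\Lambda_+}+G^-\mathbf 1_{\Lambda_-}:G^\pm\in\Dif\}.
\]
For $0\le m\in L^\infty_{\rm loc}(\sigma)$ we define
\[
\cE^m(f,G):=\int_{\R^d\setminus\Gamma}\nabla f\cdot A\nabla G\,du+\int_\Gamma m\,[f]\,[G]\,d\sigma .
\]

\subsection{Hydrodynamic equations}
\begin{definition}
A measurable $\rho:[0,T]\times\R^d\to[0,1]$ is a weak solution of the heat equation with Robin conditions
\begin{equation}\label{robin}
\begin{cases}
\partial_t\rho=\dv(A\nabla\rho)&\text{in }\R^d\setminus\Gamma,\\
\nu\cdot A\nabla\rho^+=\nu\cdot A\nabla\rho^-=m\,[\rho]&\text{on }\Gamma,\\
\rho_0=g,
\end{cases}
\end{equation}
if $\rho\in L^2(0,T;\Hloc)$ and, for all $t\in[0,T]$ and $G\in\Disc$,
\begin{equation}\label{weak}
\int\rho_tG\,du-\int gG\,du+\int_0^t\cE^m(\rho_s,G)\,ds=0 .
\end{equation}
The case $m=0$ gives Neumann conditions. We call $\rho$ a weak solution of
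\begin{equation}\label{heat}
\partial_t\rho=\dv(A\nabla\rho)\ \text{ in }\R^d,\qquad\rho_0=g,
\end{equation}
if $\rho\in L^2(0,T;H^1_{\rm loc}(\R^d))$ and \eqref{weak} holds with $m=0$ for all $t\in[0,T]$ and $G\in\Dif$.
\end{definition}

The next lemma is proved in Appendix \ref{appuniq}.

\begin{lem}\label{uniq}
Each of \eqref{robin} and \eqref{heat} has at most one weak solution.
\end{lem}

\subsection{Main results}
We consider two regimes.
\begin{itemize}
\item[(H1)] The weights $w^n$ are uniformly bounded, and $M_n[w^n]\to m\sigma$ vaguely.
\item[(H2)] There are sets $\cS_n'\subset\cS_n$ such that $\inf_{\cS_n'}w^n\to\infty$ and every vague limit point of $M_n[\mathbf 1_{\cS'_n}]$ has a $\sigma$-a.e. positive density.
\end{itemize}
For instance, if $d=1$ and $\Gamma=\{0\}$, then (H2) holds as soon as one fixed slow bond with $p(y-x)>0$ keeps $r^n_{x,y}=1$, a situation considered in \cite{CGJ1}.

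\begin{thm}[Hydrodynamic limit]\label{main}
Let $g:\R^d\to[0,1]$ be measurable and let $(\mu_n)$ be associated to $g$. Assume \textup{(H1)} or \textup{(H2)}. Then, for all $G\in C_c(\R^d)$ and $\delta>0$,
\begin{equation}\label{hdl}
\lim_{n\to\infty}\mathbb P_{\mu_n}\Big(\sup_{t\in[0,T]}\Big|\langle\pi^n_t,G\rangle-\int\rho_tG\,du\Big|>\delta\Big)=0,
\end{equation}
where $\rho$ is the unique weak solution of \eqref{robin} under \textup{(H1)}, and of \eqref{heat} under \textup{(H2)}. If the hypothesis holds along a subsequence, so does the conclusion.
\end{thm}

We call the barrier \textit{homogeneous} if $r^n_{x,y}=a_n$ on $\cS_n$. In that case we put
\[
\lambda_n:=\frac{a_n\Theta(n)}{n},\qquad m_0(v):=\frac12\sum_zp(z)\,|z\cdot\nu(v)| .
\]
At the critical scale we need a mild condition on the directions tangent to $\Gamma$.
\begin{itemize}
\item[(G)] For each $z\in\supp p$, $\sigma$-a.e. $v$ with $z\cdot\nu(v)=0$ has a neighborhood in which no segment parallel to $z$ meets both $\Lambda_+$ and $\Lambda_-$.
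\end{itemize}
This holds for all hyperplanes, polyhedra and real-analytic hypersurfaces. By Fubini's theorem, it also holds for almost every rotation of any given barrier.

\begin{thm}[Homogeneous barriers]\label{homog}
Suppose that the barrier is homogeneous and $\lambda_n\to\lambda\in[0,\infty]$. Then \eqref{hdl} holds for every $g$ and every associated sequence, where $\rho$ solves
\[
\begin{cases}
\eqref{heat},&\text{if }\lambda=\infty;\\
\eqref{robin}\text{ with }m=\lambda m_0,&\text{if }0<\lambda<\infty\text{ and \textup{(G)} holds};\\
\eqref{robin}\text{ with }m=0,&\text{if }\lambda=0.
\end{cases}
\]
\end{thm}

Now take $p$ as in \eqref{axis} and $\Lambda_+=\{u_d\ge0\}$, and let $\zeta$ be the Riemann zeta function. Then \eqref{doa} holds with $A=\kappa_\gamma I$. For $\gamma>2$ we have $\ell\equiv1$ and $\kappa_\gamma=c_\gamma\zeta(\gamma-1)/d$. For $\gamma=2$ we have $\ell=1\vee\log$ and $\kappa_2=c_2/d$. In both cases $m_0=c_\gamma\zeta(\gamma)/d$. Theorem \ref{homog} therefore gives the following.

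\begin{cor}[The model of \cite{CGJ}]\label{coraxis}
Let $d\ge1$, $\gamma\ge2$, $\alpha>0$, $\beta\ge0$ and $a_n=\alpha n^{-\beta}$. For every $g$ and every associated sequence, \eqref{hdl} holds, where $\rho$ solves $\partial_t\rho=\kappa_\gamma\Delta\rho$ with the following conditions on $\{u_d=0\}$:
\[
\begin{cases}
\text{none},&\text{if }\beta<1;\\[2pt]
\partial_{u_d}\rho^\pm=\alpha\,\dfrac{\zeta(\gamma)}{\zeta(\gamma-1)}\,[\rho],&\text{if }\beta=1\text{ and }\gamma>2;\\[6pt]
\partial_{u_d}\rho^\pm=0,&\text{if }\beta>1,\text{ or }\beta=1\text{ and }\gamma=2.
\end{cases}
\]
If $\gamma=2$ and $a_n=\alpha\log(n)/n$, the condition is $\partial_{u_d}\rho^\pm=\alpha\frac{\pi^2}{6}[\rho]$.
\end{cor}

In the cases treated in \cite{CGJ}, an integration by parts shows that our solutions satisfy the integral equations used there, so the two limits agree.

\begin{thm}[Sharpness]\label{sharp}
Let $(\mu_n)$ be associated to $g=\mathbf 1_{\Lambda_+}$. Say that the system has a limit if $\langle\pi^n_t,G\rangle$ converges in distribution for all $t\in[0,T]$ and $G\in C_c(\R^d)$.
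\begin{enumerate}
\item If the weights $w^n$ are uniformly bounded, the system has a limit if and only if \textup{(H1)} holds.
\item If the barrier is homogeneous and satisfies \textup{(G)}, the system has a limit if and only if $\lambda_n$ converges in $[0,\infty]$.
\item Condition \textup{(G)} cannot be dropped from Theorem \ref{homog}, even for $d=2$, nearest-neighbor jumps, $a_n=1/n$ and $\Gamma$ of class $C^\infty$.
\end{enumerate}
\end{thm}

\section{Heuristic argument to deduce the hydrodynamic equations}\label{secheur}

Let $\cK_nf(x):=\sum_yc^n_{x,y}\nabla_{x,y}f$, and let $\cK^0_n$ be the same operator with all $r^n_{x,y}$ equal to one. Since $\mathcal L_n\eta(x)=\cK_n\eta(x)$, the mean density $\rho^n_t(x):=\mathbb E_{\mu_n}[\eta^n_t(x)]\in[0,1]$ solves $\partial_t\rho^n=\cK_n\rho^n$. Summation by parts gives, for compactly supported $G$, the exact identity
\begin{equation}\label{discweak}
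\langle\rho^n_t,G\rangle_n-\langle\rho^n_0,G\rangle_n+\int_0^t\cE_n(\rho^n_s,G)\,ds=0 .
\end{equation}
Write $\cE_n=\cE_n^{\rm fast}+\cE_n^{\rm slow}$, where
\begin{equation}\label{slowform}
\cE^{\rm slow}_n(f,G):=n^{1-d}\sum_{(x,y)\in\cS_n}p(y-x)\,w^n_{x,y}\,\nabla_{x,y}f\,\nabla_{x,y}G .
\end{equation}
By \eqref{doa}, the fast part should converge to $\int\nabla\rho\cdot A\nabla G$. Most slow bonds have length of order one, so in \eqref{slowform} the product of the gradients should behave like $[\rho][G]$. Under (H1) this leads to \eqref{weak}. Under (H2), a jump of $\rho$ across $\Gamma$ would cost infinite energy, and we expect \eqref{heat}. We shall prove the following statement in Section \ref{secchar}.

\begin{prop}\label{means}
Under the assumptions of Theorem \ref{main}, $\langle\rho^n_t,G\rangle_n\to\int\rho_tG\,du$ uniformly in $t\in[0,T]$, for every $G\in C_c(\R^d)$.
\end{prop}

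The next proposition, proved in Appendix \ref{appdisc}, is used throughout. We refer to \eqref{long} by saying that \textit{long bonds are negligible}.

\begin{prop}\label{discrete}
Let $K$ be compact, $\delta>0$, $G\in\Dif$ and $Q\subset\Z^d$. Then
\begin{gather}
\lim_{n\to\infty}\frac{\Theta(n)}{n^d}\sum_{x\in nK}\ \sum_{y:|y-x|>\delta n}p(y-x)=0,\label{long}\\
\frac{\Theta(n)}{n^d}\sum_{x\in Q}\ \sum_{y:|y-x|\le n}p(y-x)(\nabla_{x,y}G)^2\le C_G\,\frac{\#Q}{n^d},\label{short}\\
\lim_{n\to\infty}\frac1{n^d}\sum_x\big|\cK^0_nG(x)-\dv(A\nabla G)(\tfrac xn)\big|=0.\label{genconv}
\end{gather}
In particular, $\sup_n\cE_n(G,G)<\infty$.
\end{prop}

\section{Tightness}\label{sectight}

Since $\Gamma$ has zero volume, it is enough here to use test functions supported away from it. Indeed, if $G\in C_c(\R^d)\cup\Disc$ and $G'\in C_c^\infty(\R^d\setminus\Gamma)$, then $|G-G'|$ is Riemann integrable, so
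\begin{equation}\label{riemann}
\lim_{n\to\infty}\ \sup_{0\le f\le1}|\langle f,G-G'\rangle_n|\le\|G-G'\|_{L^1}.
\end{equation}
The right-hand side can be made arbitrarily small with $G'$ in a fixed countable family.

\begin{lem}\label{dynkin}
For $G\in C_c^\infty(\R^d\setminus\Gamma)$ there is a martingale $N^n$, with $N^n_0=0$ and $\mathbb E_{\mu_n}[\sup_{t\le T}(N^n_t)^2]\le C_Gn^{-d}$, such that $t\mapsto\langle\pi^n_t,G\rangle-N^n_t$ is $C_G$-Lipschitz.
\end{lem}
\begin{proof}
Dynkin's formula gives $\langle\pi^n_t,G\rangle=\langle\pi^n_0,G\rangle+\int_0^t\langle\eta^n_s,\cK_nG\rangle_n\,ds+N^n_t$. The predictable quadratic variation of $N^n$ at time $T$ is at most $Tn^{-d}\cE_n(G,G)$, and Doob's inequality applies. The difference $\cK_nG-\cK^0_nG$ only involves bonds with one end in $n\supp G$ and length at least $n\dist(\supp G,\Gamma)$. So \eqref{long} and \eqref{genconv} give $n^{-d}\sum_x|\cK_nG(x)|\le C_G$.
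\end{proof}

\begin{lem}\label{compact}
Every subsequence has a further subsequence along which $\langle\rho^n_t,G\rangle_n\to\int\rho_tG\,du$, uniformly in $t\in[0,T]$, for all $G\in C_c(\R^d)\cup\Disc$. Here $\rho:[0,T]\times\R^d\to[0,1]$ is measurable and $\rho_0=g$.
\end{lem}
\begin{proof}
Taking expectations in Lemma \ref{dynkin} shows that the functions $t\mapsto\langle\rho^n_t,G\rangle_n$ are equi-Lipschitz when $G\in C_c^\infty(\R^d\setminus\Gamma)$. The convergence follows from the Arzel\`a--Ascoli theorem, a diagonal argument and \eqref{riemann}. Since $0\le\rho^n\le1$, the limit has a density in $[0,1]$. This density is weakly-$*$ continuous in $t$, so it has a jointly measurable version. Finally, $\rho_0=g$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{means}]
Suppose first that the initial configurations are deterministic. Then the occupation variables are negatively correlated \cite[Chapter VIII]{lig}. We recall the reason. For $x\ne y$, their covariance $\varphi_t(x,y)$ satisfies
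\[
\partial_t\varphi_t=\cK^{(2)}_n\varphi_t-c^n_{x,y}(\nabla_{x,y}\rho^n_t)^2,\qquad\varphi_0=0,
\]
where $\cK^{(2)}_n$ is the bounded Markov generator of two exclusion particles. Duhamel's formula gives $\varphi_t\le0$. Splitting $G$ into its positive and negative parts, we get $\operatorname{Var}\langle\pi^n_t,G\rangle\le C_Gn^{-d}$. Together with Proposition \ref{means}, this gives convergence in probability for each fixed $t$. If $G\in C_c^\infty(\R^d\setminus\Gamma)$, Lemma \ref{dynkin} and a fine time grid give \eqref{hdl}. By \eqref{riemann}, \eqref{hdl} extends to $G\in C_c(\R^d)$.

For general $\mu_n$, let $\Phi_n(\eta)$ be the probability in \eqref{hdl} when the process starts from $\eta$. Choose a metric for the vague topology. There are $\delta_n\to0$ such that the set $\Omega_n$ of configurations whose empirical measure is within $\delta_n$ of $g\,du$ satisfies $\mu_n(\Omega_n)\to1$. Every sequence $\eta^n\in\Omega_n$ is associated to $g$, so $\Phi_n(\eta^n)\to0$ by the first step. Hence $\sup_{\Omega_n}\Phi_n\to0$, and $\int\Phi_n\,d\mu_n\to0$.
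\end{proof}

\section{Characterization of limit points}\label{secchar}

In this section and the next two, we work along a subsequence given by Lemma \ref{compact}, with limit $\rho$. We use the following two results, which require neither (H1) nor (H2). They are proved in Sections \ref{secener} and \ref{secrepl}, respectively.

\begin{prop}[Energy estimates]\label{energy}
For every compact $K$,
\begin{equation}\label{ener}
\sup_n\int_0^T\frac1{n^d}\sum_{x\in nK}\sum_yc^n_{x,y}(\nabla_{x,y}\rho^n_s)^2\,ds<\infty .
\end{equation}
Moreover, $\rho\in L^2(0,T;\Hloc)$.
\end{prop}

\begin{prop}[Replacement lemma]\label{repl}
Let $\omega^n\ge0$ be uniformly bounded weights with $M_n[\omega^n]\to m\sigma$. For $H\in C_c(\R^d)$ and $t\in[0,T]$,
\[
\lim_{n\to\infty}n^{1-d}\sum_{(x,y)\in\cS_n}p(y-x)\,\omega^n_{x,y}H(\tfrac xn)\int_0^t\big(\rho^n_s(x)-\rho^n_s(y)\big)ds=\int_0^t\!\!\int_\Gamma mH\,[\rho_s]\,d\sigma\,ds .
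\]
\end{prop}

We begin with the fast bonds.

\begin{lem}\label{fast}
For $G\in\Disc$ and $t\in[0,T]$,
\[
\lim_{n\to\infty}\int_0^t\cE_n^{\rm fast}(\rho^n_s,G)\,ds=\int_0^t\!\!\int_{\R^d\setminus\Gamma}\nabla\rho_s\cdot A\nabla G\,du\,ds .
\]
\end{lem}
\begin{proof}
The two sides of $\Gamma$ are treated in the same way. We consider $\Lambda_+$ and write $G$ for $G^+\in\Dif$. Let $K=(\supp G)^1$ and $\delta\in(0,1)$. Take a smooth function $0\le\psi\le1$, compactly supported in the interior of $\Lambda_+$, that equals one at the points of $K\cap\Lambda_+$ at distance at least $\delta$ from $\Gamma$. Put
\[
F_{x,y}:=\frac{\Theta(n)}{2n^d}\,p(y-x)\,\nabla_{x,y}G\int_0^t\nabla_{x,y}\rho^n_s\,ds=F_{y,x}.
\]
The quantity to be studied is
\[
\sum_{x,y\in n\Lambda_+}F_{x,y}=\sum_{x,y\in n\Lambda_+}\big(1-\psi(\tfrac xn)\big)F_{x,y}-\sum_{x\in\Z^d,\,y\in n\Lambda_-}\psi(\tfrac xn)F_{x,y}+\sum_{x,y}\frac{\psi(\frac xn)+\psi(\frac yn)}2F_{x,y}.
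\]
The second sum on the right contains only long bonds and tends to zero. In the first sum we may assume $|y-x|\le n$. Then $x\in nK$ and $\dist(x,n\Gamma)\le\delta n$, which leaves at most $C\delta n^d$ sites by \eqref{layer}. By the Cauchy--Schwarz inequality, \eqref{ener} and \eqref{short}, the first sum is at most $C\sqrt\delta+o(1)$ in absolute value.

Summation by parts turns the third sum into
\[
-\frac12\int_0^t\big\langle\rho^n_s,\ \cK^0_n(\psi G)-G\,\cK^0_n\psi+\psi\,\cK^0_nG\big\rangle_n\,ds .
\]
By \eqref{genconv}, this converges to
\[
-\int_0^t\!\!\int\rho_s\dv(\psi A\nabla G)\,du\,ds=\int_0^t\!\!\int\psi\,\nabla\rho_s\cdot A\nabla G\,du\,ds .
\]
Since $\rho\in L^2(0,T;\Hloc)$, we conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{means}]
By Lemmas \ref{uniq} and \ref{compact}, it suffices to show that $\rho$ is a weak solution. In view of \eqref{discweak} and Lemma \ref{fast}, it remains to treat the slow bonds.

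\textbf{I.} Case (H1). Let $G\in\Disc$. In \eqref{slowform},
\[
\nabla_{x,y}\rho^n_s\,\nabla_{x,y}G=\big(\rho^n_s(x)-\rho^n_s(y)\big)\big(G^+(\tfrac xn)-G^-(\tfrac yn)\big).
\]
By \eqref{slowtail}, replacing $G^-(y/n)$ by $G^-(x/n)$ costs at most $CR/n+C\sum_{|z|>R}|z|p(z)$, for any $R$. This error vanishes in the limit. Proposition \ref{repl}, with $\omega^n=w^n$ and $H=G^+-G^-$, now gives \eqref{weak}.

\textbf{II.} Case (H2). Let $G\in\Dif$ and $\delta\in(0,1)$. Slow bonds longer than $\delta n$ are negligible, and the others start within $\delta n$ of $n\Gamma$. As in Lemma \ref{fast}, \eqref{ener} and \eqref{short} give $|\int_0^t\cE_n^{\rm slow}(\rho^n_s,G)\,ds|\le C\sqrt\delta+o(1)$. So \eqref{weak} holds with $m=0$.

Next, pass to a subsequence along which $M_n[\mathbf 1_{\cS_n'}]\to m'\sigma$, where $m'>0$ a.e. For $H\in C_c(\R^d)$, the Cauchy--Schwarz inequality, \eqref{slowtail} and \eqref{ener} give
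\[
\Big|n^{1-d}\sum_{(x,y)\in\cS'_n}p(y-x)H(\tfrac xn)\int_0^t\nabla_{x,y}\rho^n_s\,ds\Big|^2\le\frac{C_H}{\inf_{\cS_n'}w^n}\longrightarrow0 .
\]
By Proposition \ref{repl}, $\int_0^t\int_\Gamma m'H[\rho_s]\,d\sigma\,ds=0$ for all $H$ and $t$. Hence $[\rho_s]=0$ for a.e. $s$, and $\rho\in L^2(0,T;H^1_{\rm loc}(\R^d))$.
\end{proof}

\section{Useful estimates near the barrier}\label{secrepl}

In this section we prove Proposition \ref{repl}, using \eqref{ener}, the regularity of $\rho$ and two deterministic results. The first is proved in Appendix \ref{appdir} and the second in Appendix \ref{appgeo}.

\begin{prop}[Local pseudo-Poincar\'e inequality]\label{poinc}
There is $C_0\ge1$ such that, for all $f:\Z^d\to\R$, all finite $Q\subset\Z^d$, all $r\ge1$ and all $\xi\in\Z^d$ with $|\xi|\le r$,
\[
\sum_{x\in Q}\big(f(x+\xi)-f(x)\big)^2\le C_0\,\frac{r^2}{\ell(r)}\sum_{x,y\in Q^{C_0r}}p(y-x)(\nabla_{x,y}f)^2 .
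\]
\end{prop}

\begin{lem}\label{connect}
For every $R\ge1$ there is $N_R$ with the following property. For each compact $K$, all but $o(n^{d-1})$ of the sites $x\in nK$ with $\dist(x,n\Gamma)\le R$ are joined to every site of $B(x,R)$ on the same side by a path that stays on that side and has at most $N_R$ steps, all in $\mathcal F$.
\end{lem}

Each point of $\Gamma$ is the center of an open ball $V$ for which there are a unit vector $e$ and $\theta,\ve_0\in(0,1)$ such that
\begin{equation}\label{cone}
B(u\pm\ve e,\theta\ve)\subset\Lambda_\pm\qquad\text{for all }u\in V\cap(\Lambda_\pm\cup\Gamma),\ 0<\ve\le\ve_0 .
\end{equation}
Fix such a ball, and set $K:=\overline V^{\,2}$, $b:=\theta/(1+4C_0)$ and $\tau_0:=2\sqrt d/b$. For $x\in n\Lambda_\pm$ and $\tau\ge\tau_0$, let $f^\tau(x)$ be the average of $f$ over the sites of $B(x\pm\tau e,b\tau)$. Define
\[
Y_n:=\{x\in\Z^d\cap nV:\dist(x,n\Gamma)\le R\},\qquad D_n(f):=\sum_{\substack{x,y\in nK\\ \text{on the same side}}}p(y-x)(\nabla_{x,y}f)^2 .
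\]

\begin{lem}[Trace inequality]\label{trace}
Let $R\ge1$ and $\ve\in(0,\ve_0]$. As $n\to\infty$, uniformly over $f:\Z^d\to[0,1]$,
\[
\sum_{x\in Y_n}\big(f(x)-f^{\ve n}(x)\big)^2\le C_R\,\frac{\ve n}{\ell(\ve n)}\,D_n(f)+o(n^{d-1}),
\]
where $C_R$ does not depend on $\ve$.
\end{lem}
\begin{proof}
We treat $Y:=Y_n\cap n\Lambda_+$, the other side being identical. Let $Z_\tau:=\Z^d\cap B(\tau e,b\tau)$, so that $\#Z_\tau\ge\tau^d/C$ for $\tau\ge\tau_0$.

We first compare two neighboring scales, $\tau_0\le\tau\le\tau'\le\min\{(1+b)\tau,\ve n\}$. Any point of $Z_\tau$ is within $4b\tau$ of any point of $Z_{\tau'}$. By Jensen's inequality,
\[
\big(f^{\tau'}(x)-f^\tau(x)\big)^2\le\frac C{\tau^{2d}}\sum_{z\in Z_\tau}\ \sum_{|\xi|\le4b\tau}\big(f(x+z+\xi)-f(x+z)\big)^2 .
\]
By \eqref{layer}, a site $y$ has at most $CR\tau^{d-1}$ representations $y=x+z$ with $x\in Y$ and $z\in Z_\tau$. Apply Proposition \ref{poinc} with $Q=Y+Z_\tau$ and $r=4b\tau$. By the choice of $b$ and by \eqref{cone},
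\[
Q^{C_0r}\subset\bigcup_{x\in Y}B(x+\tau e,\theta\tau)\subset n(K\cap\Lambda_+).
\]
Since $\ell(4b\tau)\ge\ell(\tau)/C$ by \eqref{potter}, we obtain
\begin{equation}\label{onescale}
\sum_{x\in Y}\big(f^{\tau'}(x)-f^\tau(x)\big)^2\le\frac{C_R}{\tau^{2d}}\,\tau^{d-1}\,\tau^d\,\frac{\tau^2}{\ell(\tau)}D_n(f)=C_R\,\frac{\tau}{\ell(\tau)}\,D_n(f).
\end{equation}

Use \eqref{onescale} along the scales $\tau_j=\min\{(1+b)^j\tau_0,\ve n\}$, up to the first one that equals $\ve n$. By \eqref{potter},
\begin{equation}\label{geom}
\frac{\tau}{\ell(\tau)}\le C\Big(\frac\tau{\ve n}\Big)^{1/2}\frac{\ve n}{\ell(\ve n)},\qquad 1\le\tau\le\ve n .
\end{equation}
So the square roots of the bounds \eqref{onescale} are dominated by a geometric series. The triangle inequality in $\ell^2(Y)$ gives
\[
\sum_{x\in Y}\big(f^{\ve n}(x)-f^{\tau_0}(x)\big)^2\le C_R\frac{\ve n}{\ell(\ve n)}D_n(f).
\]

It remains to compare $f^{\tau_0}(x)$ with $f(x)$. The sites of $x+Z_{\tau_0}$ lie in $n\Lambda_+\cap B(x,2\tau_0)$. Apply Lemma \ref{connect} with $\max\{R,2\tau_0\}$ in place of $R$. The exceptional sites contribute $o(n^{d-1})$. For every other site $x$, telescoping along the paths bounds $(f(x)-f^{\tau_0}(x))^2$ by $C_R$ times the part of $D_n(f)$ coming from a ball of bounded radius around $x$. Here we used that $\min_{\mathcal F}p>0$. These terms add up to at most $C_RD_n(f)$. Finally, $1\le C\ve n/\ell(\ve n)$ by \eqref{geom}.
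\end{proof}

\begin{proof}[Proof of Proposition \ref{repl}]
If $H$ is supported away from $\Gamma$, both sides vanish. By a partition of unity, we may therefore assume that $\supp H\subset V$, with $V$ as in \eqref{cone}.

Fix $R\ge1$. By \eqref{slowtail}, discarding the bonds longer than $R$ costs at most $C\sum_{|z|>R}|z|p(z)$. For large $n$, the remaining bonds with $H(x/n)\ne0$ have both ends in $Y_n$. We replace $\rho^n_s$ by $(\rho^n_s)^{\ve n}$ at both ends. The total weight $\sum p\,\omega^n$ of the bonds at a given site is bounded, and $\#Y_n\le C_Rn^{d-1}$. So the error is at most
\[
C_R\Big(n^{1-d}\int_0^T\sum_{x\in Y_n}\big(\rho^n_s(x)-(\rho^n_s)^{\ve n}(x)\big)^2ds\Big)^{1/2}.
\]
By \eqref{ener}, $\int_0^TD_n(\rho^n_s)\,ds\le Cn^{d-2}\ell(n)$. Since $\ell(n)/\ell(\ve n)\to1$, Lemma \ref{trace} shows that the upper limit of the error is at most $C_R\sqrt\ve$.

Let $\rho_s^{\pm,\ve}(u)$ be the average of $\rho_s$ over $B(u\pm\ve e,b\ve)$. It is continuous in $u$. For each $s$, Lemma \ref{compact} and the bound $0\le\rho^n\le1$ imply that $(\rho^n_s)^{\ve n}(x)-\rho_s^{\pm,\ve}(x/n)\to0$, uniformly over $x\in n(V\cap\Lambda_\pm)$. Thus $(\rho^n_s)^{\ve n}(x)-(\rho^n_s)^{\ve n}(y)$ may be replaced by $(\rho_s^{+,\ve}-\rho_s^{-,\ve})(x/n)$.

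We now restore the bonds longer than $R$ and use $M_n[\omega^n]\to m\sigma$. Every limit point of the expression in the statement is within $C_R\sqrt\ve+C\sum_{|z|>R}|z|p(z)$ of
\[
\int_0^t\!\!\int_\Gamma mH\,(\rho_s^{+,\ve}-\rho_s^{-,\ve})\,d\sigma\,ds .
\]
For a.e. $s$ we have $\rho_s\in\Hloc$. For such $s$ and $\sigma$-a.e. $v$, the average of $|\rho_s-\rho_s^\pm(v)|$ over $B(v,\ve)\cap\Lambda_\pm$ tends to zero as $\ve\to0$; see \cite[Section 5.3]{EG}. By \eqref{cone}, $\rho_s^{\pm,\ve}(v)\to\rho_s^\pm(v)$. We conclude by letting $\ve\to0$, with dominated convergence, and then $R\to\infty$.
\end{proof}

\section{Energy estimates}\label{secener}

\begin{proof}[Proof of Proposition \ref{energy}]
Take $\chi\in\Dif$ equal to one on $K^1$. For any $f$,
\[
\nabla_{x,y}f\,\nabla_{x,y}(\chi^2f)=\big(\nabla_{x,y}(\chi f)\big)^2-f(x)f(y)(\nabla_{x,y}\chi)^2 .
\]
Since $0\le\rho^n\le1$, it follows that
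\[
\frac12\frac d{dt}\langle\chi\rho^n_t,\chi\rho^n_t\rangle_n=-\cE_n(\rho^n_t,\chi^2\rho^n_t)\le-\cE_n(\chi\rho^n_t,\chi\rho^n_t)+\cE_n(\chi,\chi).
\]
By Proposition \ref{discrete}, $\int_0^T\cE_n(\chi\rho^n_t,\chi\rho^n_t)\,dt\le C$. This controls the terms of \eqref{ener} with $|y-x|\le n$, and the other terms are negligible.

Now let $U$ be bounded and open, and let $\phi\in C_c^\infty((0,T)\times(U\setminus\Gamma))$. Let $Q$ be the set of sites $x$ such that $\phi(\cdot,x/n)\not\equiv0$. Take $h\in\R^d\setminus\{0\}$ and $\xi_n\in\Z^d$ with $\xi_n/n\to h$. Suppose that $|h|$ is small, depending on $\phi$, and apply Proposition \ref{poinc} with $r=|\xi_n|$ to each of the sets $Q\cap n\Lambda_\pm$. Only fast bonds inside $nU$ appear, so \eqref{ener} gives
\[
\int_0^T\frac1{n^d}\sum_{x\in Q}\big(\rho^n_s(x+\xi_n)-\rho^n_s(x)\big)^2ds\le C_U\,\frac{|\xi_n|^2}{n^2}\,\frac{\ell(n)}{\ell(|\xi_n|)}\longrightarrow C_U|h|^2 .
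\]
By the Cauchy--Schwarz inequality and Lemma \ref{compact},
\[
\Big|\int_0^T\!\!\int\rho_s(u)\big(\phi_s(u-h)-\phi_s(u)\big)du\,ds\Big|\le C_U|h|\,\|\phi\|_{L^2}.
\]
Dividing by $|h|$ and letting $h\to0$ along $e_j$, we get $|\iint\rho\,\partial_{u_j}\phi|\le C_U\|\phi\|_{L^2}$. The constant does not depend on $\phi$. By the Riesz representation theorem, $\nabla\rho\in L^2((0,T)\times(U\setminus\Gamma))$.
\end{proof}

\appendix

\section{Uniqueness of weak solutions}\label{appuniq}

\begin{lem}\label{identity}
Let $h\in L^\infty_{\rm loc}(\sigma)$, and let $f\in L^2(0,T;\Hloc)$ be bounded. Suppose that
\begin{equation}\label{source}
\int f_tG\,du+\int_0^t\cE^m(f_s,G)\,ds=-t\int_\Gamma h\,[G]\,d\sigma
\end{equation}
for all $t\in[0,T]$ and $G\in\Disc$. Then, for every compactly supported Lipschitz function $\chi$,
\[
\frac12\|\chi f_t\|_{L^2}^2+\int_0^t\cE^m(\chi f_s,\chi f_s)\,ds=\int_0^t\Big(\int f_s^2\,\nabla\chi\cdot A\nabla\chi\,du-\int_\Gamma h\chi^2[f_s]\,d\sigma\Big)ds .
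\]
For $m=h=0$, the same holds with $H^1_{\rm loc}(\R^d)$ and $\Dif$ in place of $\Hloc$ and $\Disc$.
\end{lem}
\begin{proof}
On a Lipschitz domain, functions smooth up to the boundary are dense in $H^1$ and the trace is continuous \cite[Sections 4.2 and 4.3]{EG}. So \eqref{source} extends to all compactly supported $G\in\Hloc$.

Let $B\supset\supp\chi$ be an open ball. Let $X$ be the Hilbert space of functions in $H^1(\R^d\setminus\Gamma)$ that vanish outside $B$. It is densely embedded in $L^2(B)$. Taking $G=\chi\phi$ with $\phi\in X$, we see that $\chi f\in L^2(0,T;X)$ is weakly continuous, vanishes at time zero, and has the derivative
\[
\phi\mapsto-\cE^m(f_t,\chi\phi)-\int_\Gamma h\chi[\phi]\,d\sigma
\]
in $L^2(0,T;X')$. For such a function, $\frac12\|\chi f_t\|^2_{L^2}=\int_0^t\langle\partial_s(\chi f_s),\chi f_s\rangle\,ds$; see \cite[Proposition 23.23]{zeidler}. It remains to use
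\[
\cE^m(f,\chi^2f)=\cE^m(\chi f,\chi f)-\int f^2\,\nabla\chi\cdot A\nabla\chi\,du .
\]
For the last assertion, repeat the proof with $X=H^1_0(B)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{uniq}]
Apply Lemma \ref{identity} to the difference $f$ of two solutions, with $h=0$ and $\chi(u)=(e^{-|u|}-\delta)^+$. Drop the nonnegative term $\cE^m$ and let $\delta\to0$. Since $f$ is bounded, $I(t):=\int e^{-2|u|}f_t^2\,du$ is bounded and satisfies $I(t)\le2\|A\|\int_0^tI(s)\,ds$. By Gronwall's lemma, $I\equiv0$.
\end{proof}

\begin{lem}\label{inject}
Let $\rho$ solve \eqref{robin} with $g=\mathbf 1_{\Lambda_+}$. Then $\rho$ determines $m$, and $\rho$ does not solve \eqref{heat}.
\end{lem}
\begin{proof}
The function $f=\rho-g$ satisfies \eqref{source} with $h=m$. As $|f|\le1$, Lemma \ref{identity} gives
\[
\|\chi f_t\|_{L^2}^2+\int_0^t\|\nabla(\chi f_s)\|_{L^2}^2\,ds\le C_\chi t .
\]
The trace inequality $\|\phi^\pm\|^2_{L^2(\sigma)}\le C\|\phi\|_{L^2}\|\phi\|_X$ for $\phi\in X$ then yields $\int_0^t\|\chi[f_s]\|^2_{L^2(\sigma)}\,ds\le C_\chi t^{3/2}$. Therefore $t^{-1}\int_0^t[\rho_s]\,ds\to1$ in $L^2_{\rm loc}(\sigma)$ as $t\to0$. In particular, $\rho$ does not solve \eqref{heat}.

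If $\rho$ also solves \eqref{robin} with coefficient $m'$, then $\int_\Gamma(m-m')[G]\int_0^t[\rho_s]\,ds\,d\sigma=0$ for all $G\in\Disc$. Dividing by $t$ and letting $t\to0$, we get $m=m'$.
\end{proof}

\section{Discrete convergences}\label{appdisc}

Potter's bound for slowly varying functions \cite[Theorem 1.5.6]{BGT} gives
\begin{equation}\label{potter}
\ell(s)\le\ell(r)\le C(r/s)^{1/2}\ell(s),\qquad1\le s\le r .
\end{equation}
Put $L(r):=\sum_{|z|\le r}|z|^2p(z)$. By \eqref{doa}, $L(r)/\ell(r)\to2\operatorname{tr}A$.

\begin{lem}\label{tails}
We have $\sum_z|z|p(z)<\infty$, and $\sum_{|z|>r}p(z)=o(\ell(r)/r^2)$ as $r\to\infty$.
\end{lem}
\begin{proof}
The first sum is at most $1+\sum_{k\ge0}2^{-k}L(2^{k+1})$, which is finite by \eqref{potter}. Next,
\[
\frac{r^2}{\ell(r)}\sum_{|z|>r}p(z)\le\sum_{k\ge0}4^{-k}\,\frac{L(2^{k+1}r)-L(2^kr)}{\ell(r)} .
\]
Each term tends to zero by slow variation, and is at most $C4^{-k}2^{k/2}$ by \eqref{potter}.
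\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Lemma \ref{tails} gives \eqref{long}. The mean value theorem and $L(n)\le C\ell(n)$ give \eqref{short}.

For \eqref{genconv}, fix $\delta\in(0,1)$. Jumps longer than $\delta n$ are negligible. The contribution of the other jumps to $\cK^0_nG(x)$ vanishes outside $n(\supp G)^1$. By Taylor's formula and the symmetry of $p$, it equals
\[
\frac1{2\ell(n)}\sum_{|z|\le\delta n}p(z)\,z\cdot\nabla^2G(\tfrac xn)z+O\Big(\delta\,\frac{L(\delta n)}{\ell(n)}\Big)=\dv(A\nabla G)(\tfrac xn)+o(1)+O(\delta),
\]
uniformly in $x$. Let $n\to\infty$ and then $\delta\to0$. The last assertion follows from \eqref{long}, \eqref{short} and $r^n_{x,y}\le r_*$.
\end{proof}

\section{Estimates on Dirichlet forms}\label{appdir}

Proposition \ref{poinc} rests on the following statement: any displacement can be realized by a path that is both short and cheap.

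\begin{lem}\label{path}
There is $C_1\ge1$ with the following property. Let $N:\Z^d\to[0,\infty)$ be even, with $D:=\sum_zp(z)N(z)^2<\infty$, and let $r\ge1$. Every $\xi\in\Z^d$ with $|\xi|\le r$ is a sum $z_1+\dots+z_k$ of elements of $\supp p$ such that
\[
\sum_i|z_i|\le C_1r,\qquad\sum_iN(z_i)\le C_1r\sqrt{D/\ell(r)} .
\]
\end{lem}
\begin{proof}
By \eqref{doa}, there are $a\in(0,1)$ and $s_0\ge1$ such that, for all $s\ge s_0$ and all unit vectors $e$,
\[
\sum_{|z|\le s}p(z)(z\cdot e)^2\ge3a\ell(s),\qquad L(s)\le\ell(s)/a .
\]
In the first sum, the terms with $|z\cdot e|<a|z|$ contribute at most $a^2L(s)\le a\ell(s)$. By the definition of $D$, the terms with $N(z)^2>|z|^2D/(a\ell(s))$ also contribute at most $a\ell(s)$. Some term is therefore left. After a change of sign if necessary, we obtain $z\in\supp p$ with
\[
0<|z|\le s,\qquad z\cdot e\ge a|z|,\qquad N(z)\le|z|\sqrt{D/(a\ell(s))}.
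\]

Suppose that $a|\xi|\ge s_0$. Choose $z$ as above for $s=a|\xi|$ and $e=\xi/|\xi|$, and make $j=\lfloor s/|z|\rfloor$ steps equal to $z$. Their total length $\tau=j|z|$ lies in $[s/2,s]$, and their total cost is $jN(z)\le s\sqrt{D/(a\ell(s))}$. Moreover,
\[
|\xi-jz|^2\le|\xi|^2-2a|\xi|\tau+\tau^2\le|\xi|^2-a|\xi|\tau\le q^2|\xi|^2,\qquad q:=\sqrt{1-a^2/2}<1 .
\]
Repeat the construction with $\xi-jz$ in place of $\xi$, until the remainder has norm less than $s_0/a$. The scale $s$ used in the $i$-th round, $i\ge0$, satisfies $1\le s\le q^ir$. By \eqref{potter}, it also satisfies $s/\sqrt{\ell(s)}\le Cq^{3i/4}r/\sqrt{\ell(r)}$. Summing over the rounds gives the required bounds for all these steps.

The remainder is a sum of boundedly many elements $z\in\mathcal F$. Each of them has $N(z)\le\sqrt{D/p(z)}\le Cr\sqrt{D/\ell(r)}$, again by \eqref{potter}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poinc}]
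Let $Q':=\Z^d\cap Q^{C_1r}$, and apply Lemma \ref{path} to the even function
\[
N(z):=\Big(\sum_{x:\ x,\,x+z\in Q'}\big(f(x+z)-f(x)\big)^2\Big)^{1/2}.
\]
Here $D=\sum_{x,y\in Q'}p(y-x)(\nabla_{x,y}f)^2$. For $x\in Q$, all the points $x+z_1+\dots+z_i$ lie in $Q'$. By the triangle inequality, $\|f(\cdot+\xi)-f\|_{\ell^2(Q)}\le\sum_iN(z_i)$. The result follows with $C_0=C_1^2$.
\end{proof}

\section{The lattice near the barrier}\label{appgeo}

Say that $v\in\Gamma$ is \textit{$(n,J)$-flat} if $\nu(v)$ exists and, for every $u\in B(nv,J)$ and each choice of sign,
\[
\pm(u-nv)\cdot\nu(v)>1/J\quad\Longrightarrow\quad u\in n\Lambda_\pm .
\]
Fix $J\ge1$. By the theorems of Rademacher and Egorov, every bounded Borel subset of $\Gamma$ contains, up to a set of arbitrarily small measure, a compact set all of whose points are $(n,J)$-flat for all $n$ beyond a common threshold.

We also need a counting bound. For a compact $K$, $U\subset K$, a closed $E\subset\Gamma$ and $n\ge R+1\ge2$,
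\begin{equation}\label{count}
\#\{x\in\Z^d\cap nU:\dist(x,n\Gamma)\le R,\ \dist(x,nE)>R+1\}\le C_{K,R}\,n^{d-1}\sigma\big(U^{(R+1)/n}\setminus E\big).
\end{equation}
Indeed, attach to each such $x$ the ball of radius $1/n$ centered at a point of $\Gamma$ nearest to $x/n$. These balls lie in $U^{(R+1)/n}\setminus E$. They have $\sigma$-measure at least $n^{1-d}/C_K$, and they overlap at most $C_R$ times.

\begin{proof}[Proof of Lemma \ref{connect}]
Let $J$ be a large number depending only on $R$ and $\mathcal F$. By \eqref{count}, all but $o(n^{d-1})$ of the sites under consideration are within $R+1$ of $nv$ for some $(n,J)$-flat point $v$. Let $x$ be such a site, say in $n\Lambda_+$, and let $x'\in n\Lambda_+\cap B(x,R)$ be another site. Call $(y-nv)\cdot\nu(v)$ the height of $y$. By flatness, $x$ and $x'$ have height at least $-1/J$.

Since $\mathcal F$ spans $\R^d$, there is $c_0>0$, independent of $v$, such that $z\cdot\nu(v)\ge c_0$ for some $z\in\mathcal F$. There is also a path from $x$ to $x'$ with at most $C_2R$ steps in $\mathcal F$ that stays in $B(x,C_2R)$. Choose an integer $k$, depending only on $R$ and $\mathcal F$, with $kc_0>C_2R+2$. Go from $x$ to $x+kz$ in $k$ steps, follow the translate of that path to $x'+kz$, and return to $x'$ in $k$ steps. If $J$ is large enough, every intermediate site lies in $B(nv,J)$ and has height greater than $1/J$. So it belongs to $n\Lambda_+$. On the other side, use $-z$ instead of $z$.
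\end{proof}

\begin{lem}\label{density}
Every limit point $m\sigma$ of $M_n[1]$ satisfies $m\ge m_0>0$ a.e. Under \textup{(G)}, $M_n[1]\to m_0\sigma$.
\end{lem}
\begin{proof}
Write $M_n[1]=\sum_zp(z)M_n^z$, where $M^z_n:=n^{1-d}\sum_{x:(x,x-z)\in\cS_n}\delta_{x/n}$. Along a subsequence, $M^z_n\to m^z\sigma$ for every $z\in\supp p$, and then $m=\sum_zp(z)m^z$ by \eqref{slowtail}. For $H\in\Dif$,
\[
n^{1-d}\sum_xH(\tfrac xn)\big(\mathbf 1_{n\Lambda_+}(x)-\mathbf 1_{n\Lambda_+}(x-z)\big)=n^{1-d}\sum_{x\in n\Lambda_+}\big(H(\tfrac xn)-H(\tfrac{x+z}n)\big).
\]
The left-hand side converges to $\int H(m^z-m^{-z})\,d\sigma$. The right-hand side converges to $-\int_{\Lambda_+}z\cdot\nabla H\,du=\int H\,z\cdot\nu\,d\sigma$. Hence
\begin{equation}\label{signed}
m^z-m^{-z}=z\cdot\nu\qquad\sigma\text{-a.e.}
\end{equation}
Thus $m^z\ge(z\cdot\nu)^+$, and $m\ge m_0$. Also $m_0>0$, because $\supp p$ spans $\R^d$.

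We claim that $m^z=0$ a.e. on $\{z\cdot\nu<0\}$. Let $J\ge2|z|+1$, and let $E\subset\{z\cdot\nu<-2/J\}$ be a compact set of points that are $(n,J)$-flat for all $n\ge n_0$. Such sets exhaust $\{z\cdot\nu<0\}$ up to a null set. Suppose that $n\ge n_0$ and that $x\in n\Lambda_+$ is within $|z|+1$ of $nv$, with $v\in E$. Then $x$ has height at least $-1/J$. So $x-z$ has height greater than $1/J$ and lies in $n\Lambda_+$. Such an $x$ is therefore not counted by $M^z_n$. Applying \eqref{count} to the open $\delta$-neighborhood of $E$, we get $\int_Em^z\,d\sigma\le C\sigma(E^{2\delta}\setminus E)$. Letting $\delta\to0$ proves the claim.

Under (G), we also have $m^z=0$ a.e. on $\{z\cdot\nu=0\}$, since near a.e. point of this set there is no slow bond $(x,x-z)$ for large $n$. With \eqref{signed}, this gives $m^z=(z\cdot\nu)^+$ a.e. So $m=m_0$ for every limit point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
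Here $w^n\equiv\lambda_n$. If $\lambda=0$, then (H1) holds with $m=0$. If $0<\lambda<\infty$ and (G) holds, Lemma \ref{density} gives (H1) with $m=\lambda m_0$. If $\lambda=\infty$, it gives (H2) with $\cS'_n=\cS_n$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In (1) and (2), sufficiency has already been proved. Conversely, suppose that $M_n[w^n]$ in case (1), or $\lambda_n$ in case (2), has two different limit points. By Theorem \ref{main} and Lemmas \ref{density} and \ref{inject}, the empirical measures have different limits along the corresponding subsequences.

For (3), let $p(\pm e_1)=p(\pm e_2)=1/4$ and $\ell\equiv1$, so that $w^n\equiv1$. Choose primes $5\le n_1<n_2<\cdots$ with $\sum_{j<k}n_j\le n_k/16$. Let $O_k$ be the union of the open intervals of radius $\delta_k$ centered at the points $i/n_k$, for $i$ odd and $0<i<n_k$. Take $\delta_k\le2^{-k}/(32n_k)$ so small that $O_k$ contains no point $i/n_j$ with $j\le k$, $i$ even and $0<i<n_j$. This is possible because the $n_j$ are distinct primes. Let $O=\bigcup_kO_k\subset(0,1)$. Choose $\varphi\in C_c^\infty(\R)$ with
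\[
\varphi\ge0,\qquad\{\varphi>0\}=O,\qquad\int|\varphi'|<1/4,
\]
and set $\Lambda_+=\{u_2\ge\varphi(u_1)\}$.

Let $n=n_k$ and $0<i<n$. The site $(i,0)$ lies in $n\Lambda_-$ exactly when $i/n\in O$. This happens for every odd $i$. For even $i$ it happens at most
\[
\sum_{j<k}n_j(2\delta_jn+1)\le n/8
\]
times. So at least $(n-1)/2-n/8\ge n/4$ horizontal nearest-neighbor bonds are slow. In addition, each column contains one slow vertical bond.

Hence every limit point $m\sigma$ of $M_{n_k}[1]$ gives mass at least $\frac14(1+\frac14)$ to the compact set $[0,1]\times[-1,2]$. On the other hand, $m_0=\frac14(|\nu_1|+|\nu_2|)$, so $m_0\sigma$ gives this set the smaller mass $\frac14(1+\int|\varphi'|)$. Thus $m\ne m_0$. By Theorem \ref{main} and Lemma \ref{inject}, along a subsequence the empirical measures converge to a function that does not solve \eqref{robin} with coefficient $m_0$.
\end{proof}

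\end{document}
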